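\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\title{Transfer times on mixed graphs:\\a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
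\begin{document}
\maketitle

\begin{abstract}
Song proved that a finite set $\Lambda\subset\R/\Z$ with $0\in\Lambda$ is the set of normalized transfer times of a complete perfect state transfer class in an unweighted mixed graph exactly when $\cos(2\pi(x-y))$ is rational for all $x,y\in\Lambda$, and determined which return phases an oriented realization can have. We give a short, self-contained proof of the whole theorem. Necessity follows from one lemma on periodic orbits of rational matrices. For sufficiency, we read the graph off an orthogonal basis of a rational inner product space, taking squared lengths as cell sizes. The proof needs no Galois theory, sums of four squares, orthogonal changes of coordinates, or graph products. The construction also gives regular realizations, which answers a question of Song.
\end{abstract}

\noindent\textbf{Keywords.} Perfect state transfer; mixed graph; oriented graph; equitable partition; regular graph.
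\par\smallskip
\noindent\textbf{Mathematics Subject Classification (2020).} 05C50, 81P45, 15A63.

\section{Introduction}
Graphs in this paper are finite, simple and unweighted. A mixed graph may have both edges and arcs, while an oriented graph has only arcs. We call either one connected or regular when its underlying undirected graph is.

A mixed graph with Hermitian adjacency matrix $H$ carries the quantum walk $U(t)=e^{-\ii tH}$. It has \emph{perfect state transfer} (PST) from $a$ to $b$ at time $t$ when $U(t)\e_a$ is a multiple of the standard basis vector $\e_b$. The vertices $b$ for which this happens at some real time form the \emph{complete PST class} of $a$. Suppose that the walk from $a$ has a first positive return time $T$. Dividing the transfer times from $a$ by $T$ and reducing modulo one gives the set $\Lambda\subset\R/\Z$ of \emph{normalized transfer times}.

Godsil and Lato~\cite{GL} studied PST on oriented graphs and found both a class of four vertices and a transfer at an irrational multiple of the period. Chan, Pantangi, Razafimahatratra and Sin~\cite{CPRS} showed that a nontrivial class in a normal oriented Cayley graph has $2$, $3$, $4$ or $6$ vertices. Song~\cite{Song} then took up the general problem.

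\begin{question}
Which subsets of $\R/\Z$ arise in this way from connected mixed graphs?
\end{question}

Song's answer is the following theorem, and our purpose is to give a simpler proof of it.

\begin{theorem}[{Song~\cite[Theorem~1.1]{Song}}]\label{thm:main}
For a finite set $\Lambda\subset\R/\Z$ with $0\in\Lambda$, these four conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Some connected mixed graph has a nonstationary periodic vertex whose complete PST class has $\Lambda$ as its set of normalized transfer times.
\item Some connected oriented graph has such a vertex, with return phase $+1$ at the minimum vertex period.
\item The numbers $e^{2\pi\ii x}$, $x\in\Lambda$, lie in a common imaginary quadratic field.
\item The numbers $\cos(2\pi(x-y))$, $x,y\in\Lambda$, are rational.
\end{enumerate}
Moreover, some connected oriented graph has such a vertex with return phase $-1$ at the minimum vertex period if and only if
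\begin{equation}\label{eq:half}
 \cos(\pi(x-y))\in\Q\qquad(x,y\in\Lambda).
\end{equation}
The choice of real representatives does not affect~\eqref{eq:half}.
\end{theorem}

In~\cite{Song}, necessity is proved with a splitting field and the automorphisms of a biquadratic field, and a further argument treats the phase $-1$. Sufficiency starts from a cosine polynomial that vanishes at the prescribed time differences. Two applications of Lagrange's four-square theorem turn this polynomial into a rational matrix and an orthonormal frame, and Householder reflections move the frame to coordinate vectors. The resulting weighted graph is replaced by a Cartesian power, whose vertices are finally expanded into cells of square size.

Our proof rests on two observations. First, a rational point on the orbit $e^{tL}\bv$ of a rational vector under a rational matrix has the form $f(L)\bv$ for a rational polynomial $f$. Comparing eigenvalues gives both necessary conditions (Lemma~\ref{lem:orbit}). Second, the characteristic vectors of the cells of a partition are orthogonal, and their squared lengths are the cell sizes. To build a graph we therefore need only an orthogonal basis, not an orthonormal one, and Gram--Schmidt supplies this over $\Q$ (Lemma~\ref{lem:graph}). No intermediate weighted graph is needed. The one requirement is that the prescribed states and their velocities be mutually orthogonal, and triple zeros of the cosine polynomial ensure this.

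Several ingredients come from earlier work. From Song~\cite{Song} we keep the elementary Lemma~\ref{lem:cos}, the B\'ezout step in Lemma~\ref{lem:orbit}, and the use of large cells to exclude unwanted targets. The product~\eqref{eq:F} is a variant of the one in~\cite[Lemma~5.1]{Song}, and its exponent three takes over the role of the Cartesian power. Godsil~\cite{GReal} studied state transfer through the arithmetic of density matrices, and rational polynomials in the adjacency matrix that map one vertex state to another appear in Godsil and Smith~\cite{GS}. Bachman, Fredette, Fuller, Landry, Opperman, Tamon and Tollefson~\cite{BFF} related PST on a graph to PST on an equitable quotient, and Kay~\cite[Section~4]{Kay} rescaled cell sizes by squares in that setting. For graphs with a prescribed quotient, see Fiala, Paulusma and Telle~\cite{FPT}. Everything we use from these papers is proved below.

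Section~\ref{sec:prelim} fixes the definitions, and Sections~\ref{sec:arith}--\ref{sec:proof} prove Theorem~\ref{thm:main}. Section~\ref{sec:regular}, which that proof does not need, shows that the graphs can be taken regular. Section~\ref{sec:end} notes what is left open.

\section{Return times and transfer times}\label{sec:prelim}
The Hermitian adjacency matrices of mixed graphs are the Hermitian matrices $H$ with zero diagonal and entries in $\{0,1,\pm\ii\}$. Oriented graphs correspond to $H=\ii A$, where the \emph{skew adjacency matrix} $A$ is any skew-symmetric matrix with entries in $\{0,\pm1\}$. In that case $U(t)=e^{tA}$ is real and orthogonal.

The times of PST from $a$ to itself, called \emph{return times}, form a closed subgroup of $\R$. The vertex $a$ is \emph{nonstationary} if this subgroup is not $\R$, and \emph{periodic} if it is not $\{0\}$. Both hold exactly when the subgroup is $T\Z$ with $T>0$. Then $T$ is the \emph{minimum vertex period} and $U(T)_{a,a}$ is the \emph{return phase}. Two times of PST from $a$ to $b$ differ by a return time, so each target $b$ has a single normalized transfer time $t/T\bmod1$. We identify $\R/\Z$ with $[0,1)$. Other representatives change the cosines in~\eqref{eq:half} only by signs, which proves the last sentence of Theorem~\ref{thm:main}.

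\section{Arithmetic of rational orbits}\label{sec:arith}
We begin by translating the cosine conditions into field conditions.

\begin{lemma}\label{lem:cos}
Let $0\in\Theta\subset\R$. The numbers $e^{\ii\theta}$, $\theta\in\Theta$, lie in a common imaginary quadratic field if and only if $\cos(\theta-\eta)\in\Q$ for all $\theta,\eta\in\Theta$.
\end{lemma}
\begin{proof}
Such a field contains $e^{\ii(\theta-\eta)}$, and its elements have rational real parts. Conversely, the cosine condition makes every $\cos\theta$ rational, and hence every product $\sin\theta\sin\eta=\cos(\theta-\eta)-\cos\theta\cos\eta$. If all the sines vanish, any field will do. Otherwise fix $s=\sin\eta\ne0$. Then $s^2\in\Q$ and every $\sin\theta$ lies in $\Q s$, so the field $\Q(\ii s)$ works.
\end{proof}

The next lemma gives all the necessary conditions. Its first assertion is a form of the familiar description of periodic states; compare~\cite[Theorem~6.1]{GL} and~\cite[Theorem~5.5]{GReal}.

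\begin{lemma}\label{lem:orbit}
Let $L$ be a rational skew-symmetric matrix and $\bv$ a rational vector such that $\{t\in\R:e^{tL}\bv=\bv\}=P\Z$ with $P>0$. Put $\lambda=2\pi\ii/P$. Then $\Q(\lambda)$ is an imaginary quadratic field, and it contains $e^{\lambda t}$ whenever $e^{tL}\bv$ is rational.
\end{lemma}
\begin{proof}
Since $L$ is diagonalizable over $\mathbb C$ and $e^{PL}\bv=\bv$, we can write
\[
 \bv=\sum_{m\in S}\bv_m,\qquad L\bv_m=m\lambda\bv_m,\qquad \bv_m\ne0,
\]
for a finite set $S\subset\Z$. Minimality of $P$ gives $\gcd S=1$. The monic polynomial $\mu$ of least degree with $\mu(L)\bv=0$ is $\prod_{m\in S}(\xi-m\lambda)$, and it is rational because $L$ and $\bv$ are. So the sum $\lambda^2\sum_{m\in S}m^2$ of the squares of its roots is rational. Thus $\lambda^2$ is a negative rational number.

The vector $e^{tL}\bv$ lies in the real span of the rational vectors $\bv,L\bv,L^2\bv,\ldots$. If it is rational, it lies in their rational span, so $e^{tL}\bv=f(L)\bv$ with $f\in\Q[\xi]$. Comparing coefficients of $\bv_m$ gives $(e^{\lambda t})^m=f(m\lambda)\in\Q(\lambda)$ for every $m\in S$. Since $1$ is an integer combination of the elements of $S$, we get $e^{\lambda t}\in\Q(\lambda)$.
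\end{proof}

\section{Unweighted realization from an orthogonal basis}\label{sec:graph}
Let $E$ be a finite-dimensional real inner product space. A \emph{rational structure} $E_\Q$ on $E$ is the rational span of a basis of $E$ with rational Gram matrix. We realize a skew-adjoint operator on such a space as a quotient of an oriented graph, with prescribed singleton cells.

\begin{lemma}\label{lem:graph}
Let $M$ be a skew-adjoint operator on $E$ with $ME_\Q\subseteq E_\Q$. Let $\bu_1,\ldots,\bu_k\in E_\Q$ be unit vectors such that
\begin{equation}\label{eq:list}
 \bu_1,\ldots,\bu_k,\ M\bu_1,\ldots,M\bu_k
\end{equation}
are nonzero and pairwise orthogonal. Then there are an oriented graph $Y$ with skew adjacency matrix $A$, a positive integer $r$, and a linear isometric embedding $Q\colon E\to\R^{V(Y)}$ such that $AQ=rQM$ and the standard basis vectors in the range of $Q$ are exactly $Q\bu_1,\ldots,Q\bu_k$.
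\end{lemma}
\begin{proof}
Extend~\eqref{eq:list} to an orthogonal basis of $E_\Q$ by Gram--Schmidt, without normalizing. Multiply all but the first $k$ vectors by a positive integer $r$, call the resulting basis $\bb_1,\ldots,\bb_N$, and put
\[
 n_j=\langle\bb_j,\bb_j\rangle,\qquad
 c_{j\ell}=\langle\bb_j,rM\bb_\ell\rangle=-c_{\ell j}.
\]
For $j,\ell>k$, the numbers $n_j$, $c_{j\ell}/n_j$ and $c_{j\ell}/(n_jn_\ell)$ are fixed rational multiples of $r^2$, $r$ and $r^{-1}$, respectively. Take $r$ to be a large multiple of their denominators. Then, for $j,\ell>k$, the number $n_j$ is an integer greater than one, and
\begin{equation}\label{eq:feasible}
 c_{j\ell}\in n_j\Z\cap n_\ell\Z,\qquad |c_{j\ell}|\leq n_jn_\ell.
\end{equation}
For $\ell\leq k$ we have $n_\ell=1$ and $rM\bb_\ell=\bb_{k+\ell}$, so $c_{j\ell}\in\{0,n_j\}$ for every $j$. As~\eqref{eq:feasible} is symmetric in $j$ and $\ell$, it therefore holds for all pairs.

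Let $V(Y)$ be the union of disjoint cells $V_1,\ldots,V_N$, where the vertices of $V_j$ are numbered $1,\ldots,n_j$. Given $j$ and $\ell$, put $g=\gcd(n_j,n_\ell)$ and $h=|c_{j\ell}|/\lcm(n_j,n_\ell)$. By~\eqref{eq:feasible}, $h$ is an integer with $0\leq h\leq g$. Define the $(\alpha,\beta)$ entry of the $V_j\times V_\ell$ block of $A$ to be
\[
 \begin{cases}
 \sgn c_{j\ell},&\text{if }(\alpha+\beta)\bmod g\in\{0,\ldots,h-1\},\\
 0,&\text{otherwise}.
 \end{cases}
\]
Then $A$ is skew-symmetric with entries in $\{0,\pm1\}$, and every row of this block has sum $(\sgn c_{j\ell})\,hn_\ell/g=c_{j\ell}/n_j$.

Let $Q$ send $\bb_j$ to the characteristic vector of $V_j$. It preserves inner products because $|V_j|=n_j$. The row sums, followed by the expansion of $rM\bb_\ell$ in the orthogonal basis, give
\[
 AQ\bb_\ell=\sum_j\frac{c_{j\ell}}{n_j}\,Q\bb_j=Q(rM\bb_\ell).
\]
The range of $Q$ consists of the vectors that are constant on every cell. It contains $\e_v$ exactly when $\{v\}$ is a cell, and the singleton cells are $V_1,\ldots,V_k$.
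\end{proof}

\section{Proof of the classification}\label{sec:proof}
For $p\in\{1,2\}$, consider the condition
\begin{equation}\label{eq:field}
 \text{the numbers $e^{p\pi\ii x}$, $x\in\Lambda$, lie in a common imaginary quadratic field $J$.}
\end{equation}
For $p=2$ this is~(iii), which is equivalent to~(iv) by Lemma~\ref{lem:cos}. For $p=1$ it is equivalent to~\eqref{eq:half} by the same lemma. Also,~(ii) trivially implies~(i). It remains to derive~\eqref{eq:field} from a realization, and to construct from~\eqref{eq:field} a connected oriented realization with return phase $(-1)^p$.

\subsection{Necessity}
Suppose that~(i) holds at a vertex $a$ with minimum vertex period $T$, in a graph of order $n$. Identify the complex $n\times n$ matrices with $\R^{2n^2}$ by taking real and imaginary parts of the entries. In these coordinates the map
\[
 L(X)=-\ii(HX-XH)
\]
has an integer matrix. This matrix is skew-symmetric, because $e^{tL}X=U(t)XU(t)^*$ preserves the Euclidean norm. The rational point $X=\e_a\e_a^*$ is fixed by $e^{tL}$ exactly for $t\in T\Z$. For $x\in\Lambda$, its image at time $Tx$ is a rational point $\e_b\e_b^*$. Lemma~\ref{lem:orbit} with $P=T$ gives~\eqref{eq:field} for $p=2$.

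Suppose in addition that the graph is oriented and the return phase is $-1$. Then $e^{tA}\e_a=\e_a$ exactly for $t\in2T\Z$, and $e^{TxA}\e_a=\pm\e_b$ is rational for $x\in\Lambda$. Lemma~\ref{lem:orbit} with $L=A$ and $P=2T$ gives~\eqref{eq:field} for $p=1$.

\subsection{Sufficiency}\label{sec:suff}
Assume~\eqref{eq:field} with $J=\Q(\sqrt{-\Delta})$, where $\Delta$ is a positive integer. Let $D\subset(0,1)$ be the set of positive differences of elements of $\Lambda$. For $d\in D$, choose a positive integer $\nu_d$ with $q_d:=-\cos(2\pi\nu_dd)\geq0$. This is possible because the multiples of $2\pi\min(d,1-d)\in(0,\pi]$ cannot skip the interval $[\pi/2,3\pi/2]$. Since $e^{2\pi\ii d}\in J$, the number $q_d$ is rational. Put
\begin{equation}\label{eq:F}
 F(t)=\cos^p(\pi t)\prod_{d\in D}\left(\frac{\cos(2\pi\nu_dt)+q_d}{1+q_d}\right)^{3}.
\end{equation}
The fraction indexed by $d$ has modulus at most one, equals one at the integers, and vanishes at $\pm d$. Hence
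\begin{gather}
 F(0)=1,\qquad F(1)=(-1)^p,\qquad |F(t)|<1\quad(t\in\R\setminus\Z),\label{eq:returns}\\
 F(y-x)=F'(y-x)=F''(y-x)=0\qquad(x,y\in\Lambda,\ x\ne y).\label{eq:zeros}
\end{gather}
Each fraction, as well as $\cos^p(\pi t)$, is a Laurent polynomial in $e^{p\pi\ii t}$ with nonnegative rational coefficients. Thus $F(t)=\sum_{m\in S}w_me^{p\pi\ii mt}$ for a finite set $S\subset\Z$ and positive rational numbers $w_m$.

Regard $E=\mathbb C^S$ as a real vector space, with inner product and rational structure
\[
 \langle\mathbf y,\mathbf z\rangle=\operatorname{Re}\sum_{m\in S}w_m\overline{y_m}z_m,
 \qquad E_\Q=J^S.
\]
Let $M$ multiply the $m$th coordinate by $\ii m\sqrt\Delta$. This operator is skew-adjoint and maps $E_\Q$ into itself. With $\kappa=p\pi/\sqrt\Delta$, define
\[
 \bu(t)=(e^{p\pi\ii mt})_{m\in S}=e^{\kappa tM}\bu(0).
\]
Then $\langle\bu(s),\bu(t)\rangle=F(t-s)$. Differentiating in $t$ and then in $s$ gives
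\[
 \kappa\langle\bu(s),M\bu(t)\rangle=F'(t-s),\qquad
 \kappa^2\langle M\bu(s),M\bu(t)\rangle=-F''(t-s).
\]
For $x\in\Lambda$, the unit vector $\bu(x)$ lies in $E_\Q$ by~\eqref{eq:field}. It is orthogonal to $M\bu(x)$ by skew-adjointness, and $M\bu(x)\ne0$ because $F$ is not constant. By~\eqref{eq:zeros}, both vectors are orthogonal to $\bu(y)$ and $M\bu(y)$ for every other $y\in\Lambda$. So Lemma~\ref{lem:graph} applies to the vectors $\bu(x)$, $x\in\Lambda$. Write $Q\bu(x)=\e_{v_x}$ and put $T=\kappa/r$. From $AQ=rQM$ we obtain
\begin{equation}\label{eq:walk}
 e^{TtA}\e_{v_0}=Q\bu(t)\qquad(t\in\R).
\end{equation}

The entry of~\eqref{eq:walk} at $v_0$ is $\langle\bu(0),\bu(t)\rangle=F(t)$. By~\eqref{eq:returns}, the vertex $v_0$ is nonstationary and periodic, with minimum vertex period $T$ and return phase $(-1)^p$. Taking $t=x$ in~\eqref{eq:walk} gives PST from $v_0$ to $v_x$ at normalized time $x$. There is no other target, since the walk stays in the range of $Q$. Finally, the walk never leaves the connected component of $v_0$, so we may delete all other components. This completes the proof of Theorem~\ref{thm:main}.\qed

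\section{Regular realizations}\label{sec:regular}
The first part of~\cite[Question~4]{Song} asks which admissible sets occur in connected regular mixed graphs. All of them do, because degrees can be equalized by arcs that do not affect the walk.

\begin{corollary}\label{cor:regular}
For both return phases, the connected oriented graphs in Theorem~\ref{thm:main} can be chosen regular.
\end{corollary}
\begin{proof}
The vectors $M\bu(x)$ in Section~\ref{sec:suff} have a common length. When extending~\eqref{eq:list} in the proof of Lemma~\ref{lem:graph}, scale the new vectors by integers so that they are longer. Then the cells $V_{k+1},\ldots,V_{2k}$ have a common size $\rho$, and the later cells are larger. Enlarge $r$ by an even factor, so that $\rho$ and all $c_{j\ell}/n_j$ with $j,\ell>k$ are even.

For $j\leq k$, the neighborhood of the vertex in $V_j$ is $V_{k+j}$. Add a second vertex with this neighborhood, directing half of its arcs each way. Both vertices have degree $\rho$. For $j>k$, the vertices of $V_j$ now have a common even degree $\delta_j$, with $\delta_j\geq2$ if $j\leq2k$. Since $\delta_j=O(r)$ and $\rho$ is proportional to $r^2$, we have $0\leq\rho-\delta_j<n_j$ for large $r$. Inside the independent set $V_j$, add the arcs
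\[
 \alpha\to\alpha+s\pmod{n_j},\qquad 1\leq s\leq(\rho-\delta_j)/2.
\]
No loops or opposite arcs arise, and the graph is now $\rho$-regular.

Extend each vector in the range of $Q$ by zero at the new vertices. The skew adjacency matrix of the added arcs annihilates these vectors, since they are constant on the cells. The conclusions of Lemma~\ref{lem:graph} therefore still hold, and the argument of Section~\ref{sec:suff} applies unchanged. The component of $v_0$ is again $\rho$-regular.
\end{proof}

\section{Concluding remarks}\label{sec:end}
The prescribed transfer signs obtained in~\cite{Song} also come directly from our construction. Given $\sigma_x\in\{\pm1\}$ with $\sigma_0=1$, apply Lemma~\ref{lem:graph} to the vectors $\sigma_x\bu(x)$. Then~\eqref{eq:walk} gives $e^{TxA}\e_{v_0}=\sigma_x\e_{v_x}$.

Lemma~\ref{lem:graph} controls $A$ only on the range of $Q$, and the denominators produced by Gram--Schmidt can make the cells very large. Our argument therefore does not settle the questions on global periodicity and minimum order in~\cite[Questions~2 and~3]{Song}, or the part of~\cite[Question~4]{Song} that concerns Cayley graphs.

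\end{document}
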